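\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\title{Exponential Mixing of the Enstrophy Measure for the\\
2D Euler Equations with Degenerate Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
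\maketitle

\begin{abstract}
We study the Euler equations on the two-dimensional torus, perturbed by transport
noise and started from the enstrophy measure, that is, from white noise vorticity.
There is no viscosity, friction or additive forcing. We prove that every solution
obtained as a limit of point vortices is exponentially mixing, both on average and
conditionally on the noise, and that absolutely continuous initial laws converge to
the enstrophy measure. The noise may be smooth, arbitrarily weak and very
degenerate: two non-parallel Fourier modes suffice, and so do two suitable vector
fields. The proof rests on a Poincar\'e inequality for white noise that involves
only the derivatives along finitely many volume-preserving flows. It holds on any
closed manifold under a bracket condition on the cotangent bundle, and its optimal
constant is determined by the two-point motion. For small-scale noises on the
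torus, this constant is exactly the first eigenvalue of the eddy viscosity operator.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

The Euler equations on $\T^2=\R^2/\Z^2$,
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,
\end{equation}
where $K$ is the Biot--Savart kernel, say that the vorticity $\omega$ of an ideal
fluid is carried by the velocity which it generates. The enstrophy $\int\omega^2$
is conserved, so the law $\mu$ of zero-mean white noise, called the enstrophy
measure, is formally invariant. Solutions with marginal law $\mu$ were constructed
by \citet{AC}, and were obtained as limits of point vortices by \citet{F18}.

Equilibrium statistical mechanics of fluids presupposes that the dynamics selects
such a measure, and that it forgets its initial state. For \eqref{euler} the
measure $\mu$ is not singled out, since it can be reweighted by functions of the
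renormalized energy \citep{AC,FLenergy}. Little is known about the decay of time
correlations; see \citet{GM} for a study of point vortices.

In this paper we consider the equation with transport noise,
\begin{equation}\label{seuler}
\dd\omega+u\cdot\nabla\omega\,\dd t+\sum_{j}\sigma_j\cdot\nabla\omega\circ\dd W^j=0,
\end{equation}
where the $\sigma_j$ are smooth divergence-free vector fields and the $W^j$ are
independent Brownian motions. The vorticity is still only rearranged, so $\mu$
remains invariant, while the energy is no longer conserved. The problem is whether
the system now converges to $\mu$, and how fast.

White noise solutions of \eqref{seuler} were constructed by \citet{FLrho} with
point vortices, and the Kolmogorov equation was solved by \citet{FLkol} with
Galerkin approximations. Both papers prove a gradient estimate for the density
$\rho_t$ of the solution with respect to $\mu$. In the second paper it reads
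\begin{equation}\label{grad}
\sum_j\int_0^T\!\!\int\ip{\sigma_j\cdot\nabla\omega}{D\rho_t}^2\,\dd\mu\,\dd t
\le\|\rho_0\|_{L^2(\mu)}^2 .
\end{equation}
These works leave the long-time behaviour open, and we know of no later result on
it for a fixed noise. The difficulty is that \eqref{grad} controls very few
derivatives. If the noise has four components, it controls four directions in an
infinite-dimensional space, and it is not clear that this says anything
quantitative about $\rho_t-1$.

The known results on convergence to equilibrium use a different mechanism.
\citet{HM} treat degenerate additive noise with viscosity, and \citet{BFZ} treat
the Euler equations with bounded noise and large damping. With friction and
additive space-time white noise \citep{FGL}, the symmetric part of the generator is
an Ornstein--Uhlenbeck operator, for which the Poincar\'e inequality is classical.
Such an operator also appears when the noise in \eqref{seuler} is sent to small
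scales, in which case the solutions converge to the stochastic Navier--Stokes
equations \citep{FLou}. Transport noise has been used to obtain ergodicity of
parabolic equations \citep{GGM}, and mixing of function-valued solutions of
regularized Euler equations \citep{LTZ}.

Much more is known for a fixed number of passive particles. Their exponential
mixing goes back to \citet{BS} and \citet{DKK}. For recent results on passive
scalars see \citet{CDG} and \citet{LTZ}, and for a microlocal approach see
\citet{BFP} and \citet{DD}. To reach \eqref{seuler} one needs a rate that depends
neither on the number of particles nor on the interaction between them.

\subsection{Main results and structure of the paper}

We call the noise non-degenerate if it satisfies the two conditions in
Definition~\ref{def:nd}. They concern only the action of the $\sigma_j$ on the
underlying manifold, and they follow from a bracket condition on its cotangent
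bundle. On $\T^2$ they hold for the four fields
\[
(\cos2\pi x_2,0),\quad(\sin2\pi x_2,0),\quad(0,\cos2\pi x_1),\quad(0,\sin2\pi x_1),
\]
for every noise that contains two non-parallel Fourier modes, and for an explicit
pair of vector fields. Multiplying the noise by a small constant does not affect
them.

Our main result is Theorem~\ref{thm:main}. For every non-degenerate noise there is
$\lambda>0$ such that every limit of the point vortex approximation is a stationary
solution of \eqref{seuler} satisfying
\[
|\Cov(F,G)|\le e^{-\lambda t}\,\|F\|_{L^2}\|G\|_{L^2},
\]
whenever $F$ depends on the solution before time $s$ and $G$ on the solution after
time $s+t$. Correlations also decay exponentially conditionally on the noise.
Started from a law $\rho_0\mu$, the solution converges to $\mu$ in total variation,
and
\[
\|\rho_t-1\|_{L^2(\mu)}\le e^{-\lambda t}\|\rho_0-1\|_{L^2(\mu)} .
\]

The key step is the Poincar\'e inequality
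\[
\lambda\Var_\mu(F)\le\frac12\sum_j\int\ip{\sigma_j\cdot\nabla\omega}{DF}^2\,\dd\mu ,
\]
together with the same inequality for $n$ particles, with the same $\lambda$ for
all $n$. We prove both on closed manifolds in Theorems~\ref{thm:two}
and~\ref{thm:gap}. Since transport preserves the $L^2$ norm, the pairings of a
transported function with test functions are bounded, and their higher moments
decay at least as fast as the second. This reduces $n$ particles to two. It is a
quantitative form of a principle from the theory of non-amenable representations
\citep{Bekka,Popa}, which \citet{KT} applied to Gaussian actions. The gap for two
particles is of the same nature as the results on passive particles quoted above.
We give a short commutator proof of it, modelled on the inequality of
\citet{McKean}.

In Theorem~\ref{thm:rate} we estimate $\lambda$ for Fourier noises with
It\^o--Stratonovich corrector $\nu\Delta$. It is always comparable to $\nu$, and it
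equals $4\pi^2\nu$ as soon as no single mode carries more than a small fixed
fraction of the variance.

We do not prove uniqueness of white noise solutions. This is why the main theorem
is stated for all limits of the approximation, and not for all weak solutions. The
constant $\lambda$ is optimal in the Poincar\'e inequality for finite families of
fields. For \eqref{seuler} it is only a lower bound on the rate, and it vanishes
with the noise.

\paragraph{Structure of the paper}
Section 2 collects the facts that we need on $n$-point motions, commutators and
white noise. In Section 3 we formulate the equation and construct solutions from
point vortices. Section 4 contains the assumptions on the noise, the examples, and
the statements and proofs of the main results.

\section{Preliminaries}

\subsection{The $n$-point motions}\label{s:npoint}

Let $M$ be a closed connected manifold of dimension $d\ge2$ with a smooth
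probability volume $\dd x$. Let $L^2_0$ be the space of complex $L^2$ functions on
$M$ with zero mean. We fix smooth divergence-free fields $\sigma_1,\dots,\sigma_m$
and put $V_j=\sigma_j\cdot\nabla$. On $M^n$ we define
\[
V_j^{(n)}=\sum_{i=1}^n\sigma_j(x_i)\cdot\nabla_{x_i},\qquad
\en(f)=\frac12\sum_{j=1}^m\|V_j^{(n)}f\|_{L^2(M^n)}^2 .
\]

The equation $\dd\Phi_t=\sum_j\sigma_j(\Phi_t)\circ\dd W^j_t$ generates a flow of
volume-preserving diffeomorphisms \citep{Kunita}. Hence
$U_t\varphi=\varphi\circ\Phi_t$ is unitary, and
\[
P^{(n)}_t=\E\,U_t^{\otimes n}
\]
is a contraction semigroup on $L^2(M^n)$. It preserves $C^\infty(M^n)$, where its
generator is the symmetric operator $\frac12\sum_j(V^{(n)}_j)^2$. So
$C^\infty(M^n)$ is a core and the generator is self-adjoint. As there is only one
self-adjoint extension, the corresponding form is $\en$ on its maximal domain,
which consists of all $f\in L^2$ whose distributional derivatives $V_j^{(n)}f$ are
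in $L^2$.

Integration in one variable commutes with each $V_j^{(n)}$. Therefore the
orthogonal decomposition
\begin{equation}\label{hoeff}
L^2(M^n)=\bigoplus_{S\subset\{1,\dots,n\}}(L_0^2)^{\otimes S}
\end{equation}
reduces $\en$ and $P_t^{(n)}$. We set
\[
\lambda_n=\inf\big\{\en(f):f\in C^\infty(M^n)\cap(L^2_0)^{\otimes n},\ \|f\|=1\big\},
\qquad\lambda_*=\min(\lambda_1,\lambda_2).
\]
The norm of $P_t^{(n)}$ on $(L^2_0)^{\otimes n}$ is $e^{-\lambda_nt}$. These
constants can only increase when further fields are added.

\subsection{Commutators and the cosphere bundle}

Each vector field $\sigma$ on $M$ lifts to $T^*M\setminus0$ as the Hamiltonian
field of $(x,\eta)\mapsto\eta(\sigma(x))$. The lift commutes with dilations, so it
induces a field $\hat\sigma$ on the compact manifold
$S^*M=(T^*M\setminus0)/\R_+$.

We use the following standard facts \citep[Chapter 7]{Taylor}. Every real
$b\in C^\infty(S^*M)$ is the principal symbol of a self-adjoint pseudo-differential
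operator $B$ of order $0$. Such an operator is bounded on $L^2$ and continuous on
$C^\infty$. The commutator $[\sigma\cdot\nabla,B]$ has order $0$ and principal
symbol $\hat\sigma b$. Operators of order $-1$ are compact on $L^2$.

\begin{lma}\label{lma:comm}
Suppose that no probability measure on $S^*M$ is invariant under all the flows of
$\hat\sigma_1,\dots,\hat\sigma_m$. Then there are self-adjoint operators $B_j$ of
order $0$ and a compact self-adjoint operator $R$ on $L^2(M)$ such that
\begin{equation}\label{garding}
\sum_{j=1}^m[V_j,B_j]\ge\frac12-R .
\end{equation}
\end{lma}

\begin{proof}
Consider the subspace $\{\sum_j\hat\sigma_jb_j:b_j\in C^\infty(S^*M,\R)\}$ of
$C(S^*M,\R)$. Suppose that it misses the open cone of strictly positive functions.
By the Hahn--Banach theorem it is then annihilated by a probability measure. This
measure is invariant under each flow, which is excluded. So there are $b_j$ with
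$a:=\sum_j\hat\sigma_jb_j\ge1$.

Let $B_j$ and $S$ be self-adjoint operators of order $0$ with principal symbols
$b_j$ and $(a-\frac12)^{1/2}$. Then $R=S^2+\frac12-\sum_j[V_j,B_j]$ is self-adjoint
of order $-1$, and \eqref{garding} follows from $S^2\ge0$.
\end{proof}

\subsection{White noise}

Let $\mu$ be the law of the centered Gaussian distribution $\omega$ on $M$ with
$\E\ip{\omega}{\varphi}^2=\Var(\varphi)$ for real smooth $\varphi$. Every
$F\in L^2(\mu)$ has a chaos expansion
\[
F=\mu(F)+\sum_{n\ge1}I_n(f_n),\qquad\Var_\mu(F)=\sum_{n\ge1}n!\,\|f_n\|^2,
\]
with symmetric kernels $f_n\in(L^2_0)^{\otimes n}$. For a smooth symmetric
$f\in(L_0^2)^{\otimes2}$ we have
\begin{equation}\label{I2}
I_2(f)(\omega)=\ip{\omega\otimes\omega}{f}-\int f(x,x)\,\dd x .
\end{equation}

We define
\[
\mathcal V_jF=\sum_{n\ge1}I_n\big(V_j^{(n)}f_n\big)
\]
whenever the right-hand side belongs to $L^2(\mu)$. For polynomials in finitely
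many variables $\ip\omega\varphi$, this is $-\ip{\sigma_j\cdot\nabla\omega}{DF}$.
Testing against Wick monomials shows that, up to this sign, $\mathcal V_jF$ is also
the distributional derivative that appears in \eqref{grad}.

\section{Stochastic Euler equations}

In this section $M=\T^2$, and $|x|$ denotes the distance from $x$ to $0$.

\subsection{Formulation of the equation}

We allow countably many smooth divergence-free fields $\sigma_j$. As in
\citet{FLrho}, we assume that
\begin{equation}\label{summable}
\sum_j\big(\|\sigma_j\|_\infty^2+\|\sigma_j\cdot\nabla\sigma_j\|_\infty\big)<\infty .
\end{equation}
A finite family is completed by zeros.

The kernel $K$ is odd and divergence-free, and $|K(x)|\le C/|x|$. We fix smooth,
odd, divergence-free kernels $K_N$ such that
\begin{equation}\label{KN}
\big\|\,|x|\,(K_N-K)\big\|_{L^2}\longrightarrow0 .
\end{equation}
They can be obtained by smoothing the Green function in shrinking discs around $0$.
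For smooth $\varphi$, let
\[
H_\varphi(x,y)=\tfrac12K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big),
\]
and define $H^N_\varphi$ in the same way from $K_N$. Since $K_N$ is odd and
divergence-free, $H^N_\varphi$ is symmetric, vanishes on the diagonal and has zero
mean in each variable. By \eqref{KN},
\begin{equation}\label{HN}
\|H^N_\varphi\|_{L^2}\le C\|\nabla^2\varphi\|_\infty,\qquad
H^N_\varphi\to H_\varphi\ \text{ in }(L_0^2)^{\otimes2}.
\end{equation}

\begin{defn}\label{def:sol}
A white noise solution of \eqref{seuler} is a pair $(\omega,W)$ such that $\omega$
is continuous in $H^{-4}(\T^2)$, each $\omega_t$ has law $\mu$, the $W^j$ are
independent Brownian motions for the filtration $(\mathcal F_t)$ generated by
$(\omega,W)$, and for every smooth $\varphi$, almost surely for all $t\ge0$,
\begin{equation}\label{weak}
\begin{split}
\ip{\omega_t}{\varphi}=\ip{\omega_0}{\varphi}&+\int_0^tI_2(H_\varphi)(\omega_s)\,\dd s\\
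&+\sum_j\int_0^t\ip{\omega_s}{V_j\varphi}\,\dd W^j_s
+\frac12\sum_j\int_0^t\ip{\omega_s}{V_j^2\varphi}\,\dd s .
\end{split}
\end{equation}
\end{defn}

This is the weak vorticity formulation of \citet{F18} and \citet{FLrho}, where
$I_2(H_\varphi)$ is written $\ip{\omega\otimes\omega}{H_\varphi}$. We have removed
the total vorticity, which is conserved and does not affect the velocity.

\subsection{Point vortex approximation}

Let $\gamma_1,\dots,\gamma_N$ be real intensities, possibly depending on $N$, with
\begin{equation}\label{intens}
\frac1N\sum_{i=1}^N\gamma_i^2\to1,\qquad\frac1N\max_i\gamma_i^2\to0 .
\end{equation}
Examples are $\gamma_i=\pm1$ and almost every realization of independent standard
Gaussian variables. We consider the system
\begin{equation}\label{vortex}
\dd X^i=\frac1{\sqrt N}\sum_{l=1}^N\gamma_lK_N(X^i-X^l)\,\dd t
+\sum_{j=1}^N\sigma_j(X^i)\circ\dd W^j,\qquad1\le i\le N,
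\end{equation}
with $X_0$ uniform on $(\T^2)^N$ and independent of $W$. All the vector fields in
\eqref{vortex} are smooth and divergence-free on $(\T^2)^N$, so $X$ is stationary.
We put
\[
\omega^N_t=\frac1{\sqrt N}\sum_{i=1}^N\gamma_i\big(\delta_{X^i_t}-1\big).
\]

The next result is a variant of the existence theorem of \citet{FLrho}. We include
the proof because we use deterministic intensities and an infinite time interval.

\begin{prop}\label{prop:exist}
The laws of $(\omega^N,W)$ are tight in $C([0,\infty),H^{-4}\times\R^{\mathbb N})$.
Every limit point is a white noise solution in which $\omega$ is stationary.
\end{prop}

\begin{proof}
For symmetric $f\in(L_0^2)^{\otimes2}$, let
$Q^N_t(f)=N^{-1}\sum_{i\ne l}\gamma_i\gamma_lf(X^i_t,X^l_t)$. By It\^o's formula,
$\omega^N$ satisfies \eqref{weak} with $Q^N_s(H^N_\varphi)$ in place of
$I_2(H_\varphi)(\omega_s)$ and with the sums restricted to $j\le N$.

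At a fixed time the points are independent and uniform. Hence
\begin{equation}\label{moments}
\E|\ip{\omega^N_t}{g}|^4\le C\|g\|_\infty^4,\qquad\E|Q_t^N(f)|^2\le C\|f\|_{L^2}^2 .
\end{equation}
For smooth $f$, with $I_2(f)$ defined pointwise by \eqref{I2}, we also have
\begin{equation}\label{diag}
I_2(f)(\omega^N_t)-Q^N_t(f)=\frac1N\sum_i\gamma_i^2f(X_t^i,X_t^i)-\int f(x,x)\,\dd x
\longrightarrow0
\end{equation}
in $L^2(\Prob)$, by \eqref{intens}.

Write $\omega^N_t=\omega^N_0+A_t+Z_t$, where $A$ is the drift and $Z$ the
martingale part. Test against $e_k=e^{2\pi ik\cdot x}$, and use \eqref{summable},
\eqref{HN}, \eqref{moments} and the Burkholder--Davis--Gundy inequality. This gives
\[
\E|\ip{A_t-A_s}{e_k}|^2\le C|k|^4|t-s|^2,\qquad
\E|\ip{Z_t-Z_s}{e_k}|^4\le C|k|^4|t-s|^2 .
\]
Summing over $k$, we obtain
\begin{equation}\label{incr}
\E\|A_t-A_s\|^2_{H^{-7/2}}+\E\|Z_t-Z_s\|^4_{H^{-7/2}}\le C|t-s|^2 .
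\end{equation}
Moreover $\E\|\omega_0^N\|^2_{H^{-7/2}}\le C$. Tightness follows from Kolmogorov's
criterion and the compact embedding $H^{-7/2}\subset H^{-4}$.

Let $(\omega,W)$ be a limit point. Stationarity passes to the limit, and so does
the independence of the increments of $W$ from the past of $(\omega,W)$. By
\eqref{intens} and Lindeberg's theorem, $\omega_t$ has law $\mu$.

Fix $\varphi$ and $t$. In \eqref{weak}, replace $H_\varphi$ by a smooth symmetric
$f\in(L_0^2)^{\otimes2}$, cut the sums at $j=m$, and replace the stochastic
integrals by Riemann sums of mesh $h$. The difference $\Psi(\omega,W)$ of the two
sides is then a continuous function of the path. By \eqref{summable}, \eqref{HN}
and \eqref{moments}--\eqref{incr},
\[
\limsup_N\E|\Psi(\omega^N,W)|\le C\|f-H_\varphi\|_{L^2}+\varepsilon_m+C_m\sqrt h,
\]
where $\varepsilon_m\to0$ as $m\to\infty$. By weak convergence the same bound holds
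for $\E|\Psi(\omega,W)|$. A bound of the same form holds for the $L^1$ distance
between $\Psi(\omega,W)$ and the difference of the two sides of \eqref{weak}. We
let $h\to0$, then $m\to\infty$ and $f\to H_\varphi$. This proves \eqref{weak} for
each $t$, and for all $t$ by continuity.
\end{proof}

We call these limit points \emph{vortex solutions}.

\section{Exponential mixing}

We first state the condition on the noise and check it in examples. Then we prove
the Poincar\'e inequalities, deduce the mixing of \eqref{seuler}, and estimate the
rate. In Sections~\ref{s:ass} and~\ref{s:gap} the manifold $M$ is arbitrary.

\subsection{Assumptions on the noise}\label{s:ass}

\begin{defn}\label{def:nd}
The family $\sigma_1,\dots,\sigma_m$ is \emph{non-degenerate} if the following two
conditions hold.
\begin{itemize}
\item[(N1)] No probability measure on $S^*M$ is invariant under all the flows of
the $\hat\sigma_j$.
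\item[(N2)] No non-zero finite-dimensional subspace of $L_0^2$ is invariant under
all the groups $e^{tV_j}$.
\end{itemize}
A countable family is non-degenerate if some finite subfamily is.
\end{defn}

Both conditions follow from a computation with brackets.

\begin{prop}\label{prop:bracket}
Let $\mathfrak g$ be the Lie algebra generated by $\sigma_1,\dots,\sigma_m$. If the
lifts of the fields in $\mathfrak g$ span the tangent space of $T^*M\setminus0$ at
every point, then the family is non-degenerate.
\end{prop}

\begin{proof}
The manifold $T^*M\setminus0$ is connected, because $d\ge2$. By Chow's theorem, the
group $G$ generated by the flows acts transitively on it.

Suppose that $\varrho$ is an invariant probability measure on $S^*M$. Then
$\int\hat\sigma b\,\dd\varrho=0$ for all $\sigma\in\mathfrak g$ and all smooth $b$.
Since these fields span, in local coordinates each first derivative of $\varrho$ is
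a smooth function times $\varrho$. So $\varrho$ has a smooth density, which is
positive by transitivity. Identify $T^*M\setminus0$ with $S^*M\times\R_+$ by means
of any norm $r$. The group $G$ commutes with dilations, so it preserves
$\varrho\otimes\dd r/r$. It also preserves the Liouville measure. The ratio of these
two measures is a positive invariant function, homogeneous of degree $d$. This
contradicts transitivity and proves (N1).

Let $E\subset L_0^2$ be finite-dimensional and invariant. Then
$\sigma\cdot\nabla E\subset E$ for all $\sigma\in\mathfrak g$, so the elements of
$E$ are smooth. For an orthonormal basis $(f_a)$ of $E$, the quadratic form
$g(v)=\sum_a|\dd f_a(v)|^2$ on $TM$ is $G$-invariant. The non-zero covectors that
annihilate the null space of $g$ form an invariant set, which is either empty or
all of $T^*M\setminus0$. In the second case $g$ is an invariant metric, and its dual
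norm is a non-constant invariant function. This is impossible. So $g=0$, the
elements of $E$ are constant, and $E=\{0\}$.
\end{proof}

\subsection{Examples of non-degenerate noises}

Let $M=\T^2$, $q^\perp=(q_2,-q_1)$ and $\nabla^\perp=(\partial_2,-\partial_1)$. A
\emph{Fourier noise} is given by a summable family $a_q=a_{-q}\ge0$,
$q\in\Z^2\setminus\{0\}$. For each pair $\pm q$ it contains the two fields
\begin{equation}\label{fourier}
\sqrt{2a_q}\,\frac{q^\perp}{|q|}\cos(2\pi q\cdot x),\qquad
\sqrt{2a_q}\,\frac{q^\perp}{|q|}\sin(2\pi q\cdot x).
\end{equation}
Condition \eqref{summable} is then satisfied. The noises of \citet{FLkol}
correspond to $a_q=\frac12|q|^{2-2\gamma}$ with $\gamma>2$.

\begin{prop}\label{prop:examples}
\begin{itemize}
\item[(i)] A Fourier noise is non-degenerate if and only if $a_q,a_{q'}>0$ for two
linearly independent vectors $q,q'$.
\item[(ii)] The pair $\sigma_1=(1,2)$,
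$\sigma_2=\nabla^\perp(\cos2\pi x_1+\cos2\pi x_2)$ is non-degenerate.
\end{itemize}
\end{prop}

\begin{proof}
(i) If all the active modes are parallel to $q$, then $\cos(2\pi q\cdot x)$ is
invariant and (N2) fails. Otherwise, taking brackets, we see that $\mathfrak g$
contains $\nabla^\perp\cos(2\pi p\cdot x)$ and $\nabla^\perp\sin(2\pi p\cdot x)$
for $p=q,q',q+q'$. Fix a point $y$. The values at $y$ of the fields
$\nabla^\perp\sin(2\pi p\cdot(x-y))$ span $\R^2$. The fields
$\nabla^\perp\cos(2\pi p\cdot(x-y))$ vanish at $y$, and their derivatives there are
non-zero multiples of $p^\perp\otimes p$. The three vectors $p$ are pairwise
independent, so these matrices span $\mathfrak{sl}_2(\R)$. The corresponding lifts
therefore span the vertical directions at each non-zero covector over $y$, and
Proposition~\ref{prop:bracket} applies.

(ii) The bracket with $\sigma_1$ is the operator $\partial_1+2\partial_2$. Its
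square multiplies the two terms of $\sigma_2$ by different constants, so each term
belongs to $\mathfrak g$. One more bracket gives the sines, and we conclude as
in~(i).
\end{proof}

\subsection{Spectral gap for any number of particles}\label{s:gap}

\subsubsection{Reduction to two particles}

\begin{lma}\label{lma:moment}
Let $\Sigma$ be a set of unit vectors whose span is dense in $L_0^2$. Suppose that
\[
\E|\ip{\varphi}{U_t\varphi}|^2\le e^{-\kappa t}\qquad
\text{for all }\varphi\in\Sigma,\ t\ge0 .
\]
Then $\lambda_n\ge\kappa$ for every $n\ge2$.
\end{lma}

\begin{proof}
Let $f=\varphi_1\otimes\dots\otimes\varphi_n$ with $\varphi_i\in\Sigma$, and put
$z_i=\ip{\varphi_i}{U_t\varphi_i}$. Since $U_t$ is unitary, $|z_i|\le1$. Hence
\[
\ip{f}{P_t^{(n)}f}=\E\prod_{i=1}^nz_i\le\E|z_1z_2|
\le\big(\E|z_1|^2\,\E|z_2|^2\big)^{1/2}\le e^{-\kappa t}.
\]
The left-hand side is the Laplace transform of the spectral measure of $f$ for
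minus the generator. Letting $t\to\infty$, we see that this measure is carried by
$[\kappa,\infty)$. The vectors with this property form a closed subspace, and the
products $f$ span a dense subspace of $(L_0^2)^{\otimes n}$.
\end{proof}

\begin{thm}\label{thm:two}
For any smooth divergence-free fields $\sigma_1,\dots,\sigma_m$ we have
$\lambda_n\ge\lambda_2$ for all $n\ge2$, and $\lambda_1\ge\lambda_2/2$. Moreover,
\begin{align}
\lambda_*\Var(f)&\le\en(f)&&\text{on }M^n,\text{ for every }n\ge2,\label{poin-n}\\
\lambda_*\Var_\mu(F)&\le\frac12\sum_{j=1}^m\|\mathcal V_jF\|^2_{L^2(\mu)},\label{poin-wn}
\end{align}
and the constant $\lambda_*$ is optimal in each of these inequalities.
\end{thm}

\begin{proof}
Let $\lambda_2^s\ge\lambda_2$ be the infimum of $\en$ over the symmetric unit
vectors of $(L_0^2)^{\otimes2}$. For a real unit vector $\varphi\in L_0^2$,
\[
\ip{\varphi}{P_t^{(1)}\varphi}^2\le\E\ip{\varphi}{U_t\varphi}^2
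=\ip{\varphi\otimes\varphi}{P^{(2)}_t(\varphi\otimes\varphi)}\le e^{-\lambda_2^st}.
\]
This gives $\lambda_1\ge\lambda_2^s/2$. By Lemma~\ref{lma:moment} it also gives
$\lambda_n\ge\lambda_2^s$ for $n\ge2$, and in particular $\lambda_2=\lambda_2^s$.

By \eqref{hoeff}, the optimal constant in \eqref{poin-n} is
$\min_{k\le n}\lambda_k=\lambda_*$. For \eqref{poin-wn}, the chaos expansion gives
\[
\frac12\sum_j\|\mathcal V_jF\|^2=\sum_{n\ge1}n!\,\en(f_n)
\ge\sum_{n\ge1}n!\,\lambda_n\|f_n\|^2\ge\lambda_*\Var_\mu(F).
\]
The first two chaoses show optimality, because $\lambda_2^s=\lambda_2$.
\end{proof}

\subsubsection{Positivity of the gap}

\begin{thm}\label{thm:gap}
If $\sigma_1,\dots,\sigma_m$ is non-degenerate, then $\lambda_*>0$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:two} it is enough to show that $\lambda_2>0$. Suppose that
there are smooth unit vectors $f_k\in(L_0^2)^{\otimes2}$ with $\en(f_k)\to0$. For a
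bounded operator $S$ on $L^2(M)$, put
\[
\ell_k(S)=\ip{f_k}{(S\otimes1)f_k}.
\]

Take $B_j$ and $R$ from Lemma~\ref{lma:comm}. Operators acting on different
variables commute, so $[V_j,B_j]\otimes1=[V_j^{(2)},B_j\otimes1]$. As $V_j^{(2)}$
is skew-symmetric, \eqref{garding} gives
\[
\frac12-\ell_k(R)\le\sum_j\ell_k\big([V_j,B_j]\big)
=-2\,\mathrm{Re}\sum_j\ip{V_j^{(2)}f_k}{(B_j\otimes1)f_k}\le C\,\en(f_k)^{1/2}.
\]

The dual of the space of compact operators is the trace class. Along a subsequence
we therefore have $\ell_k(S)\to\Tr(TS)$ for all compact $S$, where $T\ge0$ is of
trace class. The last estimate gives $\Tr(TR)\ge\frac12$, so $T\ne0$. Taking for
$S$ the projection on the constants shows that the range of $T$ lies in $L_0^2$.

Finally, $\|e^{tV_j^{(2)}}f_k-f_k\|\le|t|\,\|V_j^{(2)}f_k\|\to0$, and
$e^{tV_j^{(2)}}=e^{tV_j}\otimes e^{tV_j}$. Hence
$\ell_k(e^{-tV_j}Se^{tV_j})-\ell_k(S)\to0$ for every $S$, and $T$ commutes with
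each $e^{tV_j}$. The eigenspace of the largest eigenvalue of $T$ is a non-zero
finite-dimensional invariant subspace of $L_0^2$. This contradicts (N2).
\end{proof}

\begin{rmk}
One field never suffices for the gap. The spectrum of $iV_1$ on $L_0^2$ is
symmetric, because $V_1$ is a real operator. So $0$ lies in the spectrum of
$V_1^{(2)}$ on $(L_0^2)^{\otimes2}$, and $\lambda_2=0$. The number of fields in
Proposition~\ref{prop:examples}(ii) is thus minimal.
\end{rmk}

The gap is not affected by any volume-preserving interaction between the particles.

\begin{cor}\label{cor:drift}
Let $n\ge2$, let $b$ be a smooth divergence-free vector field on $M^n$, and let
$P_t$ be the Markov semigroup generated by
$\frac12\sum_j(V_j^{(n)})^2+b\cdot\nabla$. Then
$\|P_tg\|_{L^2}\le e^{-\lambda_*t}\|g\|_{L^2}$ for every $g$ with zero mean.
\end{cor}

\begin{proof}
For smooth $g$, the function $P_tg$ is smooth and has zero mean. Since
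$b\cdot\nabla$ is skew-symmetric, \eqref{poin-n} gives
\[
\frac{\dd}{\dd t}\|P_tg\|^2=-2\en(P_tg)\le-2\lambda_*\|P_tg\|^2 .
\]
The general case follows by density.
\end{proof}

\subsection{Mixing of white noise solutions}

We return to $M=\T^2$ and to a countable family satisfying \eqref{summable}. Let
$\lambda^{(m)}$ be the constant $\lambda_*$ of $\sigma_1,\dots,\sigma_m$. It is
non-decreasing in $m$, and we define
\begin{equation}\label{lambda}
\lambda=\lim_{m\to\infty}\lambda^{(m)}.
\end{equation}

\begin{thm}\label{thm:main}
Suppose that the noise is non-degenerate. Then $\lambda>0$, and every vortex
solution $(\omega,W)$ of \eqref{seuler} has the following properties.
\begin{itemize}
\item[(i)] Let $s,t\ge0$. If $F$ is $\mathcal F_s$-measurable, $G$ is measurable
with respect to $(\omega_r)_{r\ge s+t}$, and both are square integrable, then
\[
|\Cov(F,G)|\le e^{-\lambda t}\Var(F)^{1/2}\Var(G)^{1/2}.
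\]
In particular, the stationary process $\omega$ is ergodic.
\item[(ii)] For real $f,g\in L^2(\mu)$ with zero mean,
\[
\E\Big|\E\big[f(\omega_0)g(\omega_t)\,\big|\,W\big]\Big|^2
\le e^{-\lambda t}\|f\|^2_{L^2(\mu)}\|g\|^2_{L^2(\mu)} .
\]
\item[(iii)] Let $\rho_0$ be a probability density with respect to $\mu$. Under the
measure $\rho_0(\omega_0)\,\dd\Prob$, the pair $(\omega,W)$ solves \eqref{weak} with
initial law $\rho_0\mu$, and $\omega_t$ has a density $\rho_t$ with respect to
$\mu$. We have $\rho_t\to1$ in $L^1(\mu)$, and
\[
\|\rho_t-1\|_{L^p(\mu)}\le2^{\frac2p-1}e^{-2(1-\frac1p)\lambda t}\,
\|\rho_0-1\|_{L^p(\mu)},\qquad1<p\le2 .
\]
\end{itemize}
\end{thm}

\begin{proof}
The positivity of $\lambda$ is Theorem~\ref{thm:gap}. Let $P^N_t$ be the semigroup
of \eqref{vortex}. Corollary~\ref{cor:drift} applies to it with the constant
$\lambda^{(N)}$.

(i) Let $F$ be a bounded continuous function of the path of $(\omega,W)$ on
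$[0,s]$, and let $G$ be a bounded continuous function of the path of $\omega$ on
$[s+t,\infty)$. Write $F^N,G^N$ for their values at $(\omega^N,W)$, and define
\[
g_N(X_{s+t})=\E[G^N\mid X_{s+t}]-\E G^N .
\]
Then $g_N$ has zero mean and $\|g_N\|^2\le\Var(G^N)$. By the Markov property,
\[
|\Cov(F^N,G^N)|=\big|\E\big[(F^N-\E F^N)\,P^N_tg_N(X_s)\big]\big|
\le e^{-\lambda^{(N)}t}\Var(F^N)^{1/2}\Var(G^N)^{1/2}.
\]
All the terms converge along the subsequence that defines $(\omega,W)$. Bounded
continuous functions are dense in the two $L^2$ spaces, so (i) follows.

(ii) Let $f,g$ be bounded and continuous on $H^{-4}$, with zero mean under $\mu$.
We regard $f(\omega^N)$ and $g(\omega^N)$ as functions on $(\T^2)^N$, and denote by
$f_N,g_N$ these functions minus their means. The means tend to $0$. If $\Xi_t$ is
the stochastic flow of \eqref{vortex}, then
\[
Y_N:=\E[f_N(X_0)g_N(X_t)\mid W]=\int f_N\,(g_N\circ\Xi_t)\,\dd x .
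\]
Therefore $\E Y_N^2=\ip{f_N\otimes f_N}{\tilde P_t(g_N\otimes g_N)}$, where
$\tilde P_t$ is the semigroup of two copies of \eqref{vortex} driven by the same
noise. These copies form a system of $2N$ particles with a divergence-free drift.
By Corollary~\ref{cor:drift},
\[
\E Y_N^2\le e^{-\lambda^{(N)}t}\|f_N\|^2\|g_N\|^2 .
\]
We multiply $Y_N$ by a bounded continuous function $h(W)$, use the Cauchy--Schwarz
inequality, and pass to the limit. This gives
\[
\big|\E[f(\omega_0)g(\omega_t)h(W)]\big|
\le e^{-\lambda t/2}\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}\|h(W)\|_{L^2}.
\]
By density this holds for all $f,g\in L^2(\mu)$ with zero mean, and then for all
bounded measurable $h$. Taking the supremum over $h$ proves (ii).

(iii) The new measure has an $\mathcal F_0$-measurable density with respect to
$\Prob$. So the $W^j$ remain independent Brownian motions, and \eqref{weak} still
holds. The density of $\omega_t$ is $T_t\rho_0$, where
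\[
(T_t\rho)(\omega_t)=\E[\rho(\omega_0)\mid\omega_t].
\]
The operator $\rho\mapsto T_t\rho-\mu(\rho)$ has norm at most $2$ on $L^1(\mu)$. By
(i), it has norm at most $e^{-\lambda t}$ on $L^2(\mu)$. The Riesz--Thorin theorem,
applied to this operator and the function $\rho_0-1$, gives the estimate in $L^p$.
The convergence in $L^1$ follows because $L^2(\mu)$ is dense in $L^1(\mu)$.
\end{proof}

Part (iii) applies to the energy--enstrophy Gibbs measures and to the energy
conditional measures of \citet{FLenergy}, whose densities belong to $L^p(\mu)$ for
some $p>1$. These measures are stationary for \eqref{euler}, and an arbitrarily
weak non-degenerate noise drives each of them exponentially fast to $\mu$.

By (ii) and the Borel--Cantelli lemma, for fixed $f,g$ and almost every realization
of $W$, the conditional correlations at integer times $t$ are $O(e^{-\lambda't})$
for every $\lambda'<\lambda/2$.

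We also obtain a statement that does not depend on how the solution was
constructed. It covers all the solutions of the Kolmogorov equation found by
\citet{FLkol} for $\gamma>2$.

\begin{cor}
Suppose that the noise is non-degenerate. Every family of probability densities
$(\rho_t)_{t\le T}$ in $L^2(\mu)$ that satisfies \eqref{grad} also satisfies
\[
\int_0^T\|\rho_t-1\|^2_{L^2(\mu)}\,\dd t\le\frac1{2\lambda}\|\rho_0\|^2_{L^2(\mu)} .
\]
\end{cor}

\begin{proof}
Apply \eqref{poin-wn} to $\rho_t$, integrate in time, and let $m\to\infty$.
\end{proof}

\begin{rmk}
The proofs use only that $|x|K\in L^2$ and that $K$ admits the approximation
\eqref{KN}. So they also cover the modified surface quasi-geostrophic equations,
for which $|K(x)|\le C|x|^{-\beta}$ with $\beta<2$, and the linear case $K=0$.

In the linear case, on any closed manifold, the white noise solution is given by
$\ip{\omega_t}{\varphi}=\ip{\omega_0}{U_t\varphi}$ \citep[Section 3]{Huang}. For a
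finite family of fields, its semigroup acts on the $n$-th chaos as $P_t^{(n)}$. The
rate $\lambda_*$ is then exact.
\end{rmk}

\begin{rmk}
The decay estimate of Corollary~\ref{cor:drift} also holds for point vortices with
the singular kernel $K$ and non-zero intensities. Indeed, for almost every initial
configuration the solution is global and is the almost sure limit of solutions with
smoothed kernels; see \citet{FGP} and \citet[Theorem 2.1 and its proof]{FLrho}.
Point vortices in a non-degenerate common noise therefore have a rate of
convergence to equilibrium in $L^2$ that depends neither on their number nor on
their intensities.
\end{rmk}

\subsection{The rate for Fourier noises}

We now consider a non-zero Fourier noise \eqref{fourier} with $a_{q^\perp}=a_q$,
and we put
\[
\nu=\frac14\sum_qa_q .
\]
Then $\frac12\sum_jV_j^2=\nu\Delta$, so $\nu$ is the eddy viscosity. The regime
$\sup_qa_q/\nu\to0$ is that of the scaling limits of \citet{Galeati} and
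\citet{FLou}.

\begin{thm}\label{thm:rate}
There are absolute constants $c,\delta>0$ such that
\[
c\,\nu\le\lambda\le4\pi^2\nu,
\]
and such that $\lambda=4\pi^2\nu$ whenever $\sup_qa_q<\delta\nu$.
\end{thm}

The number $4\pi^2\nu$ is the gap of the Ornstein--Uhlenbeck part of the limiting
Navier--Stokes generator. The inviscid equation thus mixes at least at this rate
before the limit is taken.

We work with the equation for the second moments of the Fourier coefficients, as do
\citet{LTZ}. We need a lattice inequality, which we prove with the shearing
argument behind the expanders of \citet{Margulis}. Let $\mathbf e_1,\mathbf e_2$ be
the standard basis of $\R^2$.

\begin{lma}\label{lma:hardy}
Let $\Lambda\subset\R^2$ be a translate of $\Z^2$. For finitely supported
$g:\Lambda\to\mathbb C$, put
\[
D(g)=\sum_{x\in\Lambda}\Big(x_1^2|g(x+\mathbf e_2)-g(x)|^2
+x_2^2|g(x+\mathbf e_1)-g(x)|^2\Big).
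\]
Then $\sum_x\min(1,|x|^2)|g(x)|^2\le C\,D(g)$, with an absolute constant $C$.
\end{lma}

\begin{proof}
Let $A_1=\{x\in\Lambda:|x_1|\ge\max(1,|x_2|)\}$, and define $A_2$ by exchanging the
coordinates. For $x\in A_1$ put $L=\lfloor2|x_1|\rfloor+1\le3|x_1|$ and
$S^\pm x=x\pm L\mathbf e_2$. The maps $S^\pm$ are injective, and their images are
disjoint subsets of $A_2$.

On each vertical line $L$ is constant. Telescoping and the Cauchy--Schwarz
inequality give
\[
\sum_{x\in A_1}|g(S^\pm x)-g(x)|^2\le9D(g).
\]
By the triangle inequality in $\ell^2(A_1\times\{\pm\})$,
\[
\sqrt2\,\|g\|_{\ell^2(A_1)}\le\|g\|_{\ell^2(A_2)}+\sqrt{18D(g)} .
\]
Adding the symmetric estimate, we get $\|g\|^2_{\ell^2(A_1\cup A_2)}\le CD(g)$.

At most four points remain, and they satisfy $|x_1|,|x_2|<1$. If for instance
$|x_1|\ge|x_2|$, then one of the points $x\pm\mathbf e_2$, say $x'$, lies in $A_2$.
Hence
\[
|x|^2|g(x)|^2\le4x_1^2|g(x)-g(x')|^2+4|g(x')|^2\le CD(g).\qedhere
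\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By \eqref{lambda} and monotonicity, we can truncate $a$ to large discs and pass to
the limit. So we assume that $a$ has finite support. By scaling we take $\nu=1$.
Then $\lambda_1=4\pi^2$, which gives the upper bound.

The semigroup $P_t^{(2)}$ commutes with simultaneous translations. It therefore
preserves the closed span of the functions $e_k\otimes e_{-k}$, $k\ne0$, in which
finite sums are a core. Let $f=\sum_kg(k)\,e_k\otimes e_{-k}$ be such a sum, with
$g(0)=0$. A direct computation gives
\begin{equation}\label{chain}
\en(f)=\mathcal D(g):=2\pi^2\sum_{k,q}a_q\frac{(k\cdot q^\perp)^2}{|q|^2}\,
|g(k+q)-g(k)|^2 .
\end{equation}
Let $\kappa$ be the infimum of $\mathcal D(g)$ over $\|g\|_{\ell^2}=1$. Then
\[
\E|\ip{e_k}{U_te_k}|^2=\ip{e_k\otimes e_{-k}}{P_t^{(2)}(e_k\otimes e_{-k})}
\le e^{-\kappa t},
\]
and Lemma~\ref{lma:moment} gives $\lambda_2\ge\kappa$.

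Fix an orbit $\{\pm q,\pm q^\perp\}$ and write $k=x_1q+x_2q^\perp$. In these
coordinates each coset of $\Z q+\Z q^\perp$ is a translate of $\Z^2$. The orbit
contributes $4\pi^2a_q|q|^2D(g)$ to \eqref{chain} on each coset. We apply
Lemma~\ref{lma:hardy} and sum over cosets and orbits, and obtain
\begin{equation}\label{weight}
\mathcal D(g)\ge c_0\sum_kw(k)|g(k)|^2,\qquad w(k)=\sum_qa_q\min(|k|^2,|q|^2),
\end{equation}
with an absolute constant $c_0>0$. Since $w(k)\ge4$ for $k\ne0$, this proves the
lower bound.

It remains to show that $\kappa\ge4\pi^2$ if $\sup_qa_q<\delta$. Suppose on the
contrary that $\|g\|_{\ell^2}=1$ and $\mathcal D(g)<4\pi^2$. Fix an integer $r$
with $4\pi^2/(3c_0r^2)\le1/10$. If $\delta(4r+1)^2\le1/5$, then
\[
\sum_{|q|>2r}a_q\ge\frac{19}5 .
\]
Thus $w(k)\ge3r^2$ for $|k|>r$, and \eqref{weight} gives
$\sum_{|k|\le r}|g(k)|^2\ge9/10$.

In \eqref{chain} we keep only the pairs $\{k,k+q\}$ with $0<|k|\le r$ and $|q|>2r$.
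Each of them occurs twice, with the same weight. For these $k$, the symmetry
$a_{q^\perp}=a_q$ and the bound on $a_q$ give
\[
\sum_{|q|>2r}a_q\frac{(k\cdot q^\perp)^2}{|q|^2}
=\frac{|k|^2}2\sum_{|q|>2r}a_q\ge\frac{19}{10},\qquad
\sum_qa_q\frac{(k\cdot q^\perp)^2}{|q|^2}|g(k+q)|^2\le\delta r^2 .
\]
Using $|u-v|^2\ge\frac34|v|^2-3|u|^2$, we conclude that
\[
\mathcal D(g)\ge4\pi^2\Big(\frac34\cdot\frac{19}{10}\cdot\frac9{10}
-3\delta r^2(2r+1)^2\Big).
\]
The first term in the bracket exceeds $5/4$, so for small $\delta$ this contradicts
$\mathcal D(g)<4\pi^2$. Hence $\lambda_2\ge\lambda_1$, and $\lambda=4\pi^2$.
\end{proof}

\end{document}
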